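\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Syl}{\mathrm{Syl}}
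\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\id}{\mathrm{id}}

\title{Saturation of extensions of fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\E$ be an invariant saturated subsystem of a fusion system $\F$. Grazian and Henke showed that saturation of $\F$ can be tested on the overgroups of the centric radical subgroups of $\E$. We prove that a centric radical subgroup can be left out if its outer automizer satisfies a connectivity condition in degrees at most one, and that no weaker condition on the outer automizer will do. We also prove that a composition product of two saturated fusion systems over the same $p$-group is saturated. This allows us to multiply a normal subsystem with any saturated subsystem which contains its Sylow subgroup.
\end{abstract}

\maketitle

\section{Introduction}

To prove that a fusion system given by generators is saturated, one looks for a small family of subgroups on which the axioms can be tested. A general result of this kind is due to Broto, Castellana, Grodal, Levi and Oliver \cite[Theorem~2.2]{BCGLO}. If the fusion system is an extension of a saturated fusion system $\E$, then one would like to read off the family from $\E$. Building on work of Oliver \cite{Oli10}, Grazian and Henke \cite{GH} showed that the overgroups of the centric radical subgroups of $\E$ will do. They applied this to localities with kernels and to products of subsystems.

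\smallskip

In this paper we determine which centric radical subgroups are really needed. The answer resembles the Curtis--Tits theorem: in the basic examples coming from groups of Lie type, only the parabolic subgroups of rank at most two matter. We then prove a second saturation criterion and use it to construct products.

\smallskip

\textbf{In this introduction $\F$ denotes a fusion system over a finite $p$-group $S$, which is not assumed to be saturated.}

\smallskip

Our terminology is that of \cite[Part~I]{AKO}, but morphisms in fusion systems act on the right. Let $\Delta$ be a set of subgroups of $S$ closed under $\F$-conjugacy. It is \emph{$\F$-closed} if it is also closed under overgroups. The system $\F$ is \emph{$\Delta$-generated} if each of its morphisms is a composite of restrictions of morphisms between members of $\Delta$. It is \emph{$\Delta$-saturated} if each member of $\Delta$ has a fully automized and receptive conjugate. A subsystem $\E$ over $T$ is \emph{$\F$-invariant} if $T$ is strongly closed, $\Aut_\F(T)$ leaves $\E$ invariant, and the \emph{Frattini condition} holds: every $\F$-morphism between subgroups of $T$ is an $\E$-morphism followed by an element of $\Aut_\F(T)$.

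\subsection{The subgroups which control saturation}

Let $\E$ be an $\F$-invariant saturated subsystem. By \cite[Theorem~1]{GH}, $\F$ is saturated if it is $\Delta$-generated and $\Delta$-saturated for an $\F$-closed set $\Delta\supseteq\E^{cr}$. We will replace $\E^{cr}$ by a subset which is defined in group-theoretic terms.

\smallskip

For a finite group $M$, let $\mS_p(M)$ be the poset of its non-trivial $p$-subgroups. If a group $R$ acts on $M$, then $\mS_p(M)^R$ is the subposet of $R$-invariant subgroups. Topological terms refer to the order complex, and connected posets are non-empty.

\begin{defn}\label{D:Rigid}
Let $M$ be a normal subgroup of a finite group $G$, let $U\in\Syl_p(M)$, and set $M_U:=\{g\in M\colon U\cap U^g\neq 1\}$.
\begin{itemize}
\item A \emph{local homomorphism} on $M$ is a map $u$ from $M_U$ to a finite group such that $u$ is trivial on $U$, and $u(gh)=u(g)u(h)$ whenever $X$, $X^g$ and $X^{gh}$ lie in $U$ for some $X\in\mS_p(M)$.
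\item The group $M$ is \emph{rigid in $G$} if the following hold:
\begin{itemize}
\item[(R1)] for every $p$-subgroup $R$ of $G$, the poset $\mS_p(M)^R$ is connected and $H^1(\mS_p(M)^R;\Fp)=0$;
\item[(R2)] every local homomorphism on $M$ extends to a group homomorphism defined on $M$.
\end{itemize}
\end{itemize}
\end{defn}

Local homomorphisms are a non-abelian form of Balmer's weak homomorphisms \cite{Bal}, whose topological meaning was explained by Grodal \cite{Gro}. If all the posets $\mS_p(M)^R$ are simply connected, then $M$ is rigid in $G$. This applies in particular if $O_p(M)\neq 1$ (see Lemma~\ref{L:Rigid}).

\begin{defn}\label{D:Pivotal}
Let $\E$ be an $\F$-invariant saturated subsystem over $T$. A subgroup $Q\leq T$ is \emph{pivotal} if $Q\in\E^c$ and $\Out_\E(Q)$ is not rigid in $\Out_\F(Q)$.
\end{defn}

Thus every pivotal subgroup lies in $\E^{cr}$, and $T$ itself is pivotal.

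\begin{Th}\label{T:Main}
Let $\E$ be an $\F$-invariant saturated subsystem of $\F$ over $T$. Then the following are equivalent:
\begin{itemize}
\item[(i)] $\F$ is saturated;
\item[(ii)] $\F$ is $\Delta$-generated and $\Delta$-saturated for $\Delta=\{P\leq S\colon P\cap T\text{ is pivotal}\}$;
\item[(iii)] $\F$ is $\Delta$-generated and $\Delta$-saturated for some $\F$-closed set $\Delta$ which contains the pivotal subgroups.
\end{itemize}
\end{Th}

This contains \cite[Theorem~1]{GH}, and the saving can be large. Suppose that $\E$ comes from a simple group of Lie type of rank $n\geq 3$ in characteristic $p$, and that $|\Aut_\F(T):\Aut_\E(T)|$ is prime to $p$. Then $\E^{cr}$ consists of $2^n-1$ conjugacy classes, of which only $1+n+\binom n2$ are pivotal (Example~\ref{Ex:Lie}).

\smallskip

Connectivity of fixed point sets has been used to prove saturation before, by Broto, Levi and Oliver \cite{BLO}, Onofrei \cite{Ono} and Semeraro \cite{Sem}. Our proof organizes the morphisms on a given subgroup into a covering space of one of the posets $\mS_p(\Out_\E(Q))^R$. The next theorem shows that rigidity is exactly the right condition.

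\begin{Th}\label{T:Sharp}
Let $M$ be a normal subgroup of a finite group $G$ such that $\mS_p(M)$ is connected and $M$ is not rigid in $G$. Then there are a fusion system $\F$ over a $p$-group $S$, an $\F$-invariant saturated subsystem $\E$ over $T$, and a subgroup $Q\in\E^c$ which is normal in $\F$, such that the following hold:
\begin{itemize}
\item[(a)] $\Out_\E(Q)$ can be identified with $M$ so that every automorphism of $M$ induced by $\Out_\F(Q)$ is induced by $G$.
\item[(b)] $\F$ is $\Delta$-generated and $\Delta$-saturated for the $\F$-closed set $\Delta=\{P\leq S\colon Q<P\cap T\}$, which contains $\E^{cr}\setminus\{Q\}$.
\item[(c)] $\F$ is not saturated.
\end{itemize}
\end{Th}

Nothing is lost by assuming that $\mS_p(M)$ is connected, as this follows from (b). Indeed, a morphism between members of $\Delta$ takes $\Out_T(Q)$ to a Sylow subgroup of $M$ which meets $\Out_T(Q)$ non-trivially. So Theorem~\ref{T:Main} is best possible among the criteria which depend only on $\Out_\E(Q)$ and the automorphisms induced on it. We do not claim that every pivotal subgroup is needed for each individual $\E$.

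\subsection{Kernels}

We refer to \cite[Sections~3 and~5]{GH} for localities and their kernels. If $(\N,\Gamma,T)$ is a kernel of a locality $(\mL,\Delta,S)$, then $\F_S(\mL)$ is $\Delta$-generated and $\Delta$-saturated, and $\F_T(\N)$ is $\F_S(\mL)$-invariant \cite[Proposition~3.18(a), Lemma~5.2(d)]{GH}. Hence Theorem~\ref{T:Main} has the following consequence, which was known for $\Gamma\supseteq\F_T(\N)^{cr}$ by \cite[Theorem~2]{GH}.

\begin{Cor}\label{C:Kernel}
Let $(\N,\Gamma,T)$ be a kernel of a locality $(\mL,\Delta,S)$. If $\F_T(\N)$ is saturated and $\Gamma$ contains the pivotal subgroups, then $\F_S(\mL)$ is saturated.
\end{Cor}

One might hope that saturation of $\F_T(\N)$ alone is enough. This is false (Example~\ref{Ex:Kernel}).

\subsection{Products}

Following Park, Ragnarsson and Stancu \cite{PRS}, we call $\F$ the \emph{composition product} of subsystems $\F_1$ and $\F_2$ if every morphism in $\F$ is a morphism in $\F_1$ followed by a morphism in $\F_2$. They study characteristic idempotents of composition products which are assumed to be saturated. If both factors are defined over $S$, then this assumption holds automatically.

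\begin{Th}\label{T:Composition}
If $\F$ is the composition product of two saturated subsystems over $S$, then $\F$ is saturated.
\end{Th}

The corresponding statement for three factors fails (Example~\ref{Ex:Three}).

\smallskip

Suppose now that $\F$ is saturated and that $\E$ is a normal subsystem over $T$. For $T\leq R\leq S$, Aschbacher \cite[Chapter~8]{Asc11} constructed a product $\E R$; see also \cite{Hen13}. Grazian and Henke \cite[Corollary~6]{GH} formed products with subgroups of a model of a certain constrained subsystem, and Henke \cite{Hen23} formed products with subnormal subsystems of $N_\F(T)$. A related construction is due to Oliver \cite[Section~2]{Oli21}. In the next theorem the second factor is arbitrary, as long as its underlying $p$-group contains $T$.

\begin{Th}\label{T:Product}
Let $\F$ be saturated, and let $\E$ be a normal subsystem of $\F$ over $T$. For a saturated subsystem $\mD$ over a subgroup $R\geq T$ set $\E\mD:=\langle\E R,\mD\rangle$. Then the following hold:
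\begin{itemize}
\item[(a)] $\E\mD$ is saturated. It is the smallest saturated subsystem of $\F$ which contains $\mD$ and in which $\E$ is normal.
\item[(b)] The assignments $\G\mapsto N_\G(T)$ and $\mD\mapsto\E\mD$ are mutually inverse bijections between the saturated subsystems $\G$ of $\F$ with $\E\unlhd\G$ and the saturated subsystems $\mD$ of $N_\F(T)$ with $N_\E(T)\unlhd\mD$.
\end{itemize}
\end{Th}

Applying (a) to the layer $E(\E)$, one recovers the saturation of the products in \cite[Corollary~6]{GH}. If $T\not\leq R$, then there need not be any saturated subsystem over $TR$ containing $\mD$ (Example~\ref{Ex:NoProduct}).

\subsubsection*{Organization of the paper} Section~\ref{S:Extend} contains some lemmas on extending morphisms. Theorem~\ref{T:Main} is proved in Section~\ref{S:Main} and Theorem~\ref{T:Sharp} in Section~\ref{S:Sharp}. Theorems~\ref{T:Composition} and~\ref{T:Product} are proved in Section~\ref{S:Products}, which depends only on Section~\ref{S:Extend}.

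\section{Extending morphisms}\label{S:Extend}

\textbf{In this section $\F$ is an arbitrary fusion system over $S$.}

\smallskip

As in \cite{GH}, a subgroup \emph{respects saturation} if it has a fully automized and receptive conjugate. A subgroup $P$ is \emph{critical} if it is $\F$-centric and $\Out_S(P')\cap O_p(\Out_\F(P'))=1$ for all $P'\in P^\F$. For $A\leq\Aut(P)$ and a morphism $\phi$ defined on $P$ or on an overgroup of $P$, we put $A^\phi:=(\phi|_P)^{-1}A\,\phi|_P\leq\Aut(P\phi)$. If $\phi\in\Iso_\F(P,P')$, then $N_\phi$ is the preimage of $\Aut_S(P)\cap\Aut_S(P')^{\phi^{-1}}$ in $N_S(P)$.

\smallskip

Three standard facts will be used without comment.
\begin{itemize}
\item A $p'$-automorphism of a $p$-group $L$ is trivial if it centralizes a subgroup $Y$ with $C_L(Y)\leq Y$, or if it centralizes a normal subgroup and the corresponding quotient \cite[8.2.8, 8.2.2]{KS}.
\item If $P$ is fully automized and receptive and $P'\in P^\F$, then some morphism $N_S(P')\to N_S(P)$ takes $P'$ to $P$ \cite[Lemma~I.2.6(c)]{AKO}.
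\item In a saturated fusion system every centric subgroup is receptive.
\end{itemize}

The first lemma comes from \cite[Lemmas~2.4 and~2.5]{BCGLO}. In the form given here it is \cite[Lemma~2.9]{GH}.

\begin{lemma}\label{L:Critical}
Let $\F$ be generated by morphisms between subgroups which respect saturation. Suppose that $P$ does not respect saturation, but every proper overgroup of a conjugate of $P$ does. Then $P$ is critical.
\end{lemma}

\begin{lemma}\label{L:Common}
Let $L$ respect saturation, and let $\chi\in\Iso_\F(L,L')$, $N\leq N_S(L)$ and $N'\leq N_S(L')$. Suppose that a $p$-subgroup $W$ of $\Aut_\F(L')$ contains $\Aut_N(L)^\chi$ and $\Aut_{N'}(L')$. Then there are $\theta\in\Hom_\F(LN,S)$ and $\theta'\in\Hom_\F(L'N',S)$ such that $\theta|_L=\chi\theta'$, the subgroup $L\theta$ is fully automized and receptive, and $W^{\theta'}\leq\Aut_S(L\theta)$.
\end{lemma}

\begin{proof}
Let $L^*$ be a fully automized and receptive conjugate of $L$. By Sylow's Theorem, there is $\sigma\in\Iso_\F(L',L^*)$ with $W^\sigma\leq\Aut_S(L^*)$. Then $N\leq N_{\chi\sigma}$ and $N'\leq N_\sigma$. So $\chi\sigma$ and $\sigma$ extend to morphisms $\theta$ and $\theta'$ as required.
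\end{proof}

\begin{lemma}\label{L:Extend}
Let $L$ respect saturation, let $\chi\in\Iso_\F(L,L')$, and let $T$ be strongly closed. Let $Y\leq L\cap T$ be such that every $\F$-conjugate of $Y$ contains its centralizer in $T$. Suppose that
\[Y\unlhd N\leq N_T(L),\qquad Y\chi\unlhd N'\leq N_T(L')\quad\text{and}\quad\Aut_N(Y)^\chi=\Aut_{N'}(Y\chi).\]
Then $\chi$ extends to an $\F$-isomorphism $LN\to L'N'$ which maps $N$ onto $N'$.
\end{lemma}

\begin{proof}
The group $W:=\langle\Aut_N(L)^\chi,\Aut_{N'}(L')\rangle$ centralizes $L'/(L'\cap T)$ and induces a $p$-group on $Y\chi$. So a $p'$-element of $W$ centralizes $Y\chi$, hence $L'\cap T$, and hence $L'$. Thus $W$ is a $p$-group. Take $\theta$ and $\theta'$ as in Lemma~\ref{L:Common}. The subgroups $N\theta$ and $N'\theta'$ of $N_T(Y\theta)$ contain $Y\theta\geq C_T(Y\theta)$ and induce the same automorphisms on $Y\theta$. Therefore they are equal, and $\theta\theta'^{-1}$ is the required extension.
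\end{proof}

The next argument is well known from the proof of Stancu's saturation criterion (cf.\ \cite[Proposition~I.9.3]{AKO}).

\begin{lemma}\label{L:Sylow}
If $P$ is fully normalized and receptive, and $N_S(P)$ respects saturation, then $P$ is fully automized.
\end{lemma}

\begin{proof}
Set $N:=N_S(P)$, and let $a\in\Aut_\F(P)$ be a $p$-element normalizing $\Aut_S(P)$. It suffices to show that $a\in\Aut_S(P)$. As $P$ is receptive, $a$ extends to some $\hat a\in\Aut_\F(N)$, which we may take to be a $p$-element. There is $\sigma\in\Hom_\F(N,S)$ such that $\hat a^\sigma$ is conjugation by some $s\in S$. Then $s\in N_S(P\sigma)$, and $N_S(P\sigma)=N\sigma$ since $P$ is fully normalized. So $\hat a$ is inner.
\end{proof}

\section{The saturation criterion}\label{S:Main}

\textbf{In this section $\F$ is a fusion system over $S$, and $\E$ is an $\F$-invariant saturated subsystem over $T$.}

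\smallskip

By invariance, $\Aut_\E(Q)^\phi=\Aut_\E(Q\phi)$ for all $Q\leq T$ and $\phi\in\Hom_\F(Q,S)$. Moreover $\E^c$ is closed under $\F$-conjugacy, and hence so is the set of pivotal subgroups.

\smallskip

Let $\Y$ be a contravariant functor from a poset to the category of sets. The pairs $(X,y)$ with $y\in\Y(X)$ form a poset, the \emph{total space} of $\Y$, in which $(X,y)\leq(X',y')$ if $X\leq X'$ and $y'$ restricts to $y$. If all restriction maps are bijective, then the total space is a covering of the given poset with fibres $\Y(X)$.

\subsection{Two preliminary lemmas}

\begin{lemma}\label{L:Rigid}
Let $M\unlhd G$ be finite groups and $U\in\Syl_p(M)$.
\begin{itemize}
\item[(a)] If $\mS_p(M)$ is connected, then $M=\langle M_U\rangle$.
\item[(b)] If $\mS_p(M)^R$ is simply connected for every $p$-subgroup $R$ of $G$, then $M$ is rigid in $G$. This is the case if $O_p(M)\neq1$.
\end{itemize}
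\end{lemma}

\begin{proof}
\textbf{(a)} Given $g\in M$, there are $1=g_0,g_1,\dots,g_n=g$ in $M$ with $U^{g_{i-1}}\cap U^{g_i}\neq1$ for all $i$. Then $g_ig_{i-1}^{-1}\in M_U$.

\smallskip

\textbf{(b)} Condition (R1) is clear. Let $u\colon M_U\to D$ be a local homomorphism. For $X\in\mS_p(M)$, let $\Y(X)$ be the set of maps $f\colon\{g\in M\colon X^g\leq U\}\to D$ such that $f(gh)=f(g)u(h)$ whenever $g$ and $gh$ lie in the domain. Evaluation at any one point of the domain is a bijection $\Y(X)\to D$. Hence the restriction maps $\Y(X)\to\Y(X')$ for $X\leq X'$ are bijective. As $\mS_p(M)$ is simply connected, there is a compatible family of elements $f_X\in\Y(X)$ with $f_U(1)=1$. These glue to a map $f\colon M\to D$ with $f(gh)=f(g)u(h)$ for all $g\in M$ and $h\in M_U$. By (a), $f$ is a homomorphism extending $u$. So (R2) holds.

If $O_p(M)\neq1$, then the inclusions $X\leq XO_p(M)\geq O_p(M)$ contract $\mS_p(M)^R$.
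\end{proof}

The proof of the following lemma refines Step~3 in the proof of \cite[Theorem~2.11]{GH}.

\begin{lemma}\label{L:Normalizer}
Let $Q<T$, and suppose that all subgroups of $T$ of order greater than $|Q|$ respect saturation. Then there is $Q^*\in Q^\F$ such that every $Q'\in Q^\F$ is mapped to $Q^*$ by an element of $\Hom_\F(N_S(Q'),S)$. In particular, $Q^*$ is fully $\E$-normalized and fully $\F$-centralized.
\end{lemma}

\begin{proof}
Choose $Q^*\in Q^\F$ with $|N_T(Q^*)|$ maximal and, subject to this, with $|N_S(Q^*)|$ maximal. Then $Q^*$ is fully $\E$-normalized. We treat $Q'$ by downward induction on the order of $L:=N_T(Q')$. Note that $L>Q'$ respects saturation.

By the Frattini condition, some element of $\Aut_\F(T)$ maps $Q'$ into $(Q^*)^\E$. As $\E$ is saturated, there is thus an $\F$-isomorphism $\chi\colon L\to L'\leq N_T(Q^*)$ with $Q'\chi=Q^*$. Set $N:=N_S(Q')$ and $N':=N_S(L')\cap N_S(Q^*)$. By Sylow's Theorem in $N_{\Aut_\F(L')}(Q^*)$, we may choose $\chi$ such that $\Aut_N(L)^\chi$ and $\Aut_{N'}(L')$ generate a $p$-group. Lemma~\ref{L:Common} gives morphisms $\theta$ on $N$ and $\theta'$ on $N'$ with $Q'':=Q'\theta=Q^*\theta'$.

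If $L'<N_T(Q^*)$, then $|N_T(Q'')|\geq|N'\cap T|>|L|$, and we compose $\theta$ with the morphism given by induction for $Q''$. Otherwise $N'=N_S(Q^*)$, and the choice of $Q^*$ forces $N'\theta'=N_S(Q'')$. Then $\theta\theta'^{-1}$ maps $Q'$ to $Q^*$.
\end{proof}

\subsection{Morphisms and coverings}\label{SS:Cover}

\textbf{In this subsection let $Q\in\E^c$ with $Q\neq T$, and assume that every $L\leq S$ with $|L\cap T|>|Q|$ respects saturation.}

\smallskip

Such subgroups $L$ will be called \emph{high}. A morphism is \emph{high} if it is the restriction of an $\F$-morphism with high domain. Set $M:=\Aut_\E(Q)$, and let $\mS$ be the poset of $p$-subgroups of $M$ which properly contain $\Inn(Q)$. We identify $\mS$ with $\mS_p(\Out_\E(Q))$.

\smallskip

Let $Q\unlhd R\leq S$. For $\phi\in\Hom_\F(R,S)$ set
\[U_\phi:=\Aut_T(Q\phi)^{\phi^{-1}}.\]
As $C_T(Q\phi)\leq Q\phi<N_T(Q\phi)$, we have $U_\phi\in\mS^R$. If $\Inn(Q)\leq X\leq U_\phi$, then there is a unique subgroup $X_\phi$ of $N_T(Q\phi)$ which contains $Q\phi$ and induces $X^\phi$ on it. If $X$ is $R$-invariant, then $R\phi$ normalizes $X_\phi$.

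Let $X\in\mS^R\cup\{\Inn(Q)\}$, and let $\phi,\psi\in\Hom_\F(R,S)$ with $X\leq U_\phi\cap U_\psi$. We write
\[\phi\sim_X\psi\quad\text{if }\phi^{-1}\psi\colon R\phi\to R\psi\text{ extends to an $\F$-morphism on }(R\phi)X_\phi.\]
Such an extension maps $X_\phi$ onto $X_\psi$. So $\sim_X$ is an equivalence relation on $\{\phi\in\Hom_\F(R,S)\colon X\leq U_\phi\}$. Write $\Y_R(X)$ for the set of its classes $[\phi]_X$. With the restriction maps $[\phi]_{X'}\mapsto[\phi]_X$ for $X\leq X'$, we obtain a contravariant functor $\Y_R$ on $\mS^R$.

\begin{lemma}\label{L:Cover}~
\begin{itemize}
\item[(a)] All restriction maps of $\Y_R$ on $\mS^R$ are bijective.
\item[(b)] If $R$ respects saturation, then $|\Y_R(X)|\leq1$ for all $X\in\mS^R$.
\end{itemize}
\end{lemma}

\begin{proof}
Call an inclusion $X<X'$ in $\mS^R\cup\{\Inn(Q)\}$ \emph{short} if $X\unlhd X'$ and $[X',\Aut_R(Q)]\leq X$. Every proper inclusion is a composite of short ones, because $R$ has non-trivial fixed points on $N_{X'}(X)/X$. Moreover $\Y_R(\Inn(Q))$ has one element. It is therefore enough to prove the following for a short inclusion $X<X'$: the map $\Y_R(X')\to\Y_R(X)$ is injective if $X\in\mS$ or $R$ respects saturation, and it is surjective if $X\in\mS$.

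\smallskip

For injectivity, let $X'\leq U_\phi\cap U_\psi$, and let $\chi\colon L:=(R\phi)X_\phi\to L':=(R\psi)X_\psi$ be an $\F$-isomorphism extending $\phi^{-1}\psi$. Either $L$ is high or $L=R\phi$, so $L$ respects saturation. As the inclusion is short, $X'_\phi$ normalizes $X_\phi$ and $[X'_\phi,R\phi]\leq X_\phi$. Hence $X'_\phi\leq N_T(L)$, and similarly $X'_\psi\leq N_T(L')$. By Lemma~\ref{L:Extend} with $Y=Q\phi$, $N=X'_\phi$ and $N'=X'_\psi$, the map $\chi$ extends to $LX'_\phi$. So $\phi\sim_{X'}\psi$.

\smallskip

For surjectivity, let $X\in\mS$ and $X\leq U_\phi$. Replacing $(Q,R)$ by $(Q\phi,R\phi)$, we may assume that $\phi$ is the inclusion. Put $L:=X_\phi$ and
\[\hat X:=\{\beta\in\Aut_\E(L)\colon Q\beta=Q\text{ and }\beta|_Q\in X'\}.\]
Since $Q$ is receptive in $\E$ and $X'$ normalizes $X=\Aut_L(Q)$, restriction maps $\hat X$ onto $X'$. As $C_L(Q)\leq Q$, the group $\hat X$ is a $p$-group, and it is normalized by $\Aut_R(L)$. Apply Lemma~\ref{L:Common} with $\chi=\id_L$, $N=N'=R$ and $W=\hat X\Aut_R(L)$. We obtain $\theta\in\Hom_\F(RL,S)$ such that $L\theta$ is fully automized and receptive and $\hat X^\theta\leq\Aut_S(L\theta)$. In particular $L\theta$ is fully $\E$-normalized, so $\Aut_T(L\theta)\in\Syl_p(\Aut_\E(L\theta))$. Consequently
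\[\hat X^\theta\leq\Aut_S(L\theta)\cap\Aut_\E(L\theta)=\Aut_T(L\theta).\]
Thus $\psi:=\theta|_R$ satisfies $X'\leq U_\psi$ and $\psi\sim_X\phi$.
\end{proof}

\begin{lemma}\label{L:Components}~
\begin{itemize}
\item[(a)] The total space of $\Y_R$ is connected if and only if every element of $\Hom_\F(R,S)$ is a composite of high morphisms.
\item[(b)] The conditions in (a) hold if $\mS^R$ is connected and $R$ respects saturation.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{(a)} For fixed $\phi$, all points $(X,[\phi]_X)$ lie below $(U_\phi,[\phi]_{U_\phi})$, and any two comparable points have a common representative $\phi$. So the components correspond to the classes of the equivalence relation on $\Hom_\F(R,S)$ generated by the relations $\sim_X$ with $X\in\mS^R$. If $\phi\sim_X\psi$ for such an $X$, then $\phi^{-1}\psi$ is high. Conversely, suppose that $\phi^{-1}\psi$ extends to a high subgroup $L$. Then $X:=\Aut_{L\cap T}(Q\phi)^{\phi^{-1}}$ lies in $\mS^R$ and $\phi\sim_X\psi$. This proves (a).

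\smallskip

\textbf{(b)} By Lemma~\ref{L:Cover}, the total space is a non-empty covering of $\mS^R$ whose fibres have at most one point. So it is isomorphic to $\mS^R$.
\end{proof}

The following proposition is the heart of the proof.

\begin{prop}\label{P:Trivial}
Assume in addition that $Q$ is not pivotal, that $Q$ has the property of $Q^*$ in Lemma~\ref{L:Normalizer}, and that $\F$ is generated by morphisms between subgroups which respect saturation. Then $|\Y_R(X)|=1$ whenever $Q\unlhd R\leq S$ and $X\in\mS^R$.
\end{prop}

\begin{proof}
We call $\Y_R$ \emph{trivial} if the conclusion holds for $R$. Set $B:=QC_S(Q)$. As $Q$ is fully centralized, every morphism $\theta$ on $B$ satisfies $B\theta=(Q\theta)C_S(Q\theta)$. In particular, $B$ is $\F$-centric.

\smallskip

\noindent\emph{Step~1:} The total space of $\Y_R$ is connected. Every morphism on $R$ is a composite of restrictions of morphisms $\chi$ whose domain $L$ respects saturation and contains a conjugate $Q'$ of $Q$. If $L$ is not high, then $L\cap T=Q'$. As $Q'$ is not pivotal, Lemma~\ref{L:Components}(b) applies to $(Q',L)$ and shows that $\chi$ is a composite of high morphisms. Now use Lemma~\ref{L:Components}(a).

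\smallskip

\noindent\emph{Step~2:} Let $Z\leq\Aut_\F(R)$ be a $p$-group which centralizes $Q$. It acts on $\Y_R$ by $[\phi]_X\mapsto[\gamma\phi]_X$ for $\gamma\in Z$. Suppose that we are given $Z$-orbits $\mO(X)\subseteq\Y_R(X)$ for all $X\in\mS^R$, such that $\mO(X')$ restricts into $\mO(X)$ whenever $X\leq X'$. We claim that $\Y_R$ is then trivial.

The restriction maps are $Z$-equivariant bijections, so they map $\mO(X')$ onto $\mO(X)$. By Step~1, it follows that $\mO(X)=\Y_R(X)$ for all $X$. The total space is thus a connected regular covering of $\mS^R$ whose deck group is a quotient of $Z$. If this $p$-group were non-trivial, then $\pi_1(\mS^R)$ would have a quotient of order $p$, contrary to (R1).

\smallskip

\noindent\emph{Step~3:} We show that $\Y_B$ is trivial. Note that $\mS^B=\mS$ and $B\cap T=Q$. Moreover $[B,N_T(Q)]\leq Q$, since $[C_S(Q),N_T(Q)]\leq C_T(Q)$. As $Q$ is fully $\E$-normalized, $U:=\Aut_T(Q)$ is a Sylow $p$-subgroup of $M$. For $X\in\mS$ with $X\leq U$, let $T_X$ be the preimage of $X$ in $N_T(Q)$. Let $M^\circ$ be the set of all $m\in M$ with $U\cap U^m\in\mS$. It generates $M$ by Lemma~\ref{L:Rigid}(a).

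Let $m\in M^\circ$ and $X:=U\cap U^{m^{-1}}$. Then $m$ extends to an $\E$-isomorphism $\chi\colon T_X\to T_{X^m}$. The groups $\Aut_B(T_X)^\chi$ and $\Aut_B(T_{X^m})$ induce inner automorphisms on $Q$, so they generate a $p$-group. Take $\theta$ and $\theta'$ as in Lemma~\ref{L:Common} with $N=N'=B$. Then $B\theta=(Q\theta)C_S(Q\theta)=B\theta'$. Hence $\theta\theta'^{-1}$ restricts to an automorphism
\[\hat m\in\Aut_\F(B)\text{ with }\hat m|_Q=m,\text{ which extends to }BT_X.\]

Let $A^+$ be the group of those $c\in\Aut_\F(B)$ which centralize $Q$ and extend to $BT_U$ in $\F$. Lemma~\ref{L:Cover}(a) gives the following:
\begin{equation}\label{E:Aplus}
\text{if $c\in\Aut_\F(B)$ centralizes $Q$ and extends to some $BT_X$, then $c\in A^+$.}
\end{equation}
In particular, each $\hat m$ normalizes $A^+$. Set
\[A:=\langle A^+,\ \hat m\colon m\in M^\circ\rangle,\qquad K:=C_A(B/Q),\qquad Z:=C_K(Q).\]
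Then $A^+$ and $K$ are normal in $A$, and $Z$ is a $p$-group. Define $u(m):=\hat mA^+K\in A/A^+K$ for $m\in M^\circ$.

If $X\in\mS$ and $g,h\in M$ with $X,X^g,X^{gh}\leq U$, then $\hat g\hat h(\widehat{gh})^{-1}\in A^+$ by \eqref{E:Aplus}. So $u(gh)=u(g)u(h)$. If $m=c_t|_Q$ with $t\in N_T(Q)$, then $\hat m\in A^+(c_t|_B)$ and $c_t|_B\in K$. So $u$ is trivial on $U$. Hence $u$ induces a local homomorphism on $\Out_\E(Q)$. By (R2), $u$ extends to a homomorphism on $M$, which we also denote by $u$. The equation $aA^+K=u(a|_Q)$ holds for the generators of $A$, and hence for all $a\in A$. It follows that
\begin{equation}\label{E:CAQ}
C_A(Q)=ZA^+.
\end{equation}

For $X\in\mS$ put $\mO(X):=\{[a]_X\colon a\in A,\ X^a\leq U\}$. This set is $Z$-invariant, and it is non-empty because $A$ induces $M$ on $Q$. Let $a,a'\in A$ with $X^a,X^{a'}\leq U$. Then $m:=(a^{-1}a')|_Q$ lies in $M^\circ$, and $a\sim_Xa\hat m$. By \eqref{E:CAQ} and since $A^+\unlhd A$, we can write $a\hat m=za'c$ with $z\in Z$ and $c\in A^+$. As $za'c\sim_Xza'$, we get $[a]_X=[za']_X$. So $\mO(X)$ is a $Z$-orbit, and Step~2 applies.

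\smallskip

\noindent\emph{Step~4:} We show that $\Y_R$ is trivial if $B\leq R$. As $B$ is centric, $Z:=C_{\Aut_\F(R)}(B)$ is a $p$-group. Let $X\in\mS^R$, and let $\phi,\psi\in\Hom_\F(R,S)$ with $X\leq U_\phi\cap U_\psi$. By Step~3, the restriction of $\phi^{-1}\psi$ to $B\phi$ extends to an $\F$-isomorphism $\chi\colon(B\phi)X_\phi\to(B\psi)X_\psi$. Apply Lemma~\ref{L:Extend} with $S$ as the strongly closed subgroup, $Y=B\phi$, $N=R\phi$ and $N'=R\psi$. We obtain an extension $\hat\chi$ of $\chi$ to $(R\phi)X_\phi$ which maps $R\phi$ onto $R\psi$. Then $\gamma:=\phi\hat\chi\psi^{-1}\in Z$ and $\phi\sim_X\phi\hat\chi=\gamma\psi$. So $Z$ is transitive on $\Y_R(X)$. This set is non-empty by Lemma~\ref{L:Cover}(a), as $\mS^R$ is connected. Hence Step~2 applies.

\smallskip

\noindent\emph{Step~5:} Let $R$ be arbitrary. Then $\mS^{RB}=\mS^R$, and restricting morphisms from $RB$ to $R$ gives a natural transformation $\Y_{RB}\to\Y_R$. By Step~4, its image consists of one point in each fibre. Now Step~2 with $Z=1$ completes the proof.
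\end{proof}

\subsection{The proof of Theorem~\ref{T:Main}}

We prove a slightly stronger result.

\begin{theorem}\label{T:Detailed}
Suppose that $\F$ is generated by morphisms between subgroups which respect saturation. Suppose also that every critical subgroup $P$ for which $P\cap T$ is pivotal respects saturation. Then $\F$ is saturated.
\end{theorem}

\begin{proof}
Assume not. Among the subgroups which do not respect saturation, choose $P$ with $|P\cap T|$ maximal and, subject to this, with $|P|$ maximal. By Lemma~\ref{L:Critical}, $P$ is critical. So $Q:=P\cap T$ is not pivotal, and in particular $Q\neq T$.

We may take $P$ fully normalized. As $N_S(P)\leq N_S(Q)$, we may also assume that $Q$ has the property of $Q^*$ in Lemma~\ref{L:Normalizer}. By \cite[Lemma~2.10(b)]{GH}, if the intersection of a critical subgroup with $T$ is fully $\E$-normalized, then it lies in $\E^{cr}$. Hence $Q\in\E^c$, and Proposition~\ref{P:Trivial} applies.

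\smallskip

We show that $P$ is receptive. Let $\phi\in\Iso_\F(P,P')$, and set $R:=N_\phi$, $R':=N_{\phi^{-1}}$ and $X:=U_\phi$. Then $Q\unlhd R$ and $\Aut_R(P)^\phi=\Aut_{R'}(P')$. As $R'$ normalizes $\Aut_T(Q\phi)$, it follows that $X\in\mS^R$. Since $\Y_R(X)\neq\emptyset$, there is $\rho\in\Hom_\F(R,S)$ with $X\leq U_\rho$. Since $|\Y_P(X)|=1$, the map $(\rho|_P)^{-1}\phi$ extends to an $\F$-isomorphism
\[\chi\colon(P\rho)X_\rho\to P'X_\phi.\]
Its domain is high and normalized by $R\rho$, and its image is normalized by $R'$. As $P$ is centric, we can apply Lemma~\ref{L:Extend} with $S$ as the strongly closed subgroup, $Y=P\rho$, $N=R\rho$ and $N'=R'$. So $\chi$ has an extension $\hat\chi$ which maps $R\rho$ onto $R'$. Then $(\rho\hat\chi)^{-1}$ extends $\phi^{-1}$ to $R'=N_{\phi^{-1}}$. Thus $P$ is receptive.

The subgroup $N_S(P)>P$ respects saturation by the choice of $P$. So $P$ is fully automized by Lemma~\ref{L:Sylow}, a contradiction.
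\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
By Theorem~\ref{T:Detailed}, each of (ii) and (iii) implies (i). Assume (i). Then (iii) holds for the set of all subgroups of $S$.

For (ii), we need to show that $\F$ equals the subsystem $\F_0$ generated by the morphisms between members of $\Delta$. If not, choose $\phi\in\Hom_\F(P,S)$ outside $\F_0$ such that $Q:=P\cap T$ has maximal order. By Alperin's Fusion Theorem, we may assume that $P\in\F^{cr}$. Then $Q\in\E^{cr}$ by \cite[Lemma~1.20(d)]{AOV}, and $Q$ is not pivotal. By Lemma~\ref{L:Components}(b), $\phi$ is a composite of high morphisms. These lie in $\F_0$ by the choice of $Q$, a contradiction.
\end{proof}

\begin{example}\label{Ex:Lie}
Let $\E$ be the $p$-fusion system of a finite simple group of Lie type in characteristic $p$ of Lie rank $n\geq3$. Suppose that $|\Aut_\F(T):\Aut_\E(T)|$ is prime to $p$. By the Borel--Tits theorem, the classes in $\E^{cr}$ are represented by the unipotent radicals $Q$ of the $2^n-1$ proper standard parabolic subgroups, and $M:=\Out_\E(Q)$ is a Levi factor.

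By the Frattini condition, $\Out_\F(Q)/M$ is a section of $\Aut_\F(T)/\Aut_\E(T)$. So every non-trivial $p$-subgroup $R$ of $\Out_\F(Q)$ lies in $M$, and the inclusions $X\leq XR\geq R$ contract $\mS_p(M)^R$. If $M$ has semisimple rank $r\geq1$, then $\mS_p(M)$ is homotopy equivalent to the building of $M$, and so to a non-trivial wedge of $(r-1)$-spheres \cite[Section~3]{Qui}. Hence $Q$ is pivotal if and only if $r\leq2$.
\end{example}

\section{Extensions which are not saturated}\label{S:Sharp}

\textbf{In this section $M$ is a normal subgroup of a finite group $G$, and $\mS_p(M)$ is connected.}

\smallskip

Fix $\bar S\in\Syl_p(G)$ and put $U:=\bar S\cap M$. Let $V$ be a finite faithful $\Fp G$-module. Inside the semidirect product $VG$ set
\[S:=V\bar S,\qquad T:=VU,\qquad\E:=\F_T(VM).\]
Then $\E$ is saturated, $V\in\E^c$ and $\Out_\E(V)=M$. As $V$ is normal in $\E$, it lies in every member of $\E^{cr}$. The set $\Delta:=\{L\leq S\colon V<L\cap T\}$ consists of the subgroups $VP$ with $P\leq\bar S$ and $P\cap M\neq1$. Let $\Lambda$ be the set of pairs $(P,g)$ such that $P$ is of this kind, $g\in G$ and $P^g\leq\bar S$.

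\smallskip

We identify $Z^1(P;V)$ with the group of automorphisms of $VP$ which centralize $V$ and $VP/V$. The coboundaries are then the conjugation maps by elements of $V$. A \emph{twist} is a family of classes $z(P,g)\in H^1(P;V)$, for $(P,g)\in\Lambda$, with the following properties:
\begin{itemize}
\item[(T1)] $z(P,g)$ restricts to $z(P',g)$ if $P'\leq P$ and $P'\cap M\neq1$;
\item[(T2)] $z(P,gh)=z(P,g)+c_g\,z(P^g,h)\,c_g^{-1}$ if $(P,g),(P^g,h)\in\Lambda$;
\item[(T3)] $z(P,g)=0$ if $g\in\bar S$ or if $P\leq U$.
\end{itemize}
For a twist $z$, let $\F_z$ be the fusion system over $S$ generated by the maps
\begin{equation}\label{E:Generators}
\zeta c_g\colon VP\to VP^g\qquad\text{with }(P,g)\in\Lambda\text{ and }\zeta\in z(P,g).
\end{equation}

\begin{lemma}\label{L:Twist}
The subsystem $\E$ is $\F_z$-invariant, $V$ is normal in $\F_z$, and $\Aut_{\F_z}(V)=G$. Moreover, $\F_z$ is $\Delta$-generated and $\Delta$-saturated.
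\end{lemma}

\begin{proof}
Write $\F:=\F_z$. Clearly $\F$ is $\Delta$-generated, $V$ is normal and $T$ is strongly closed. By (T1)--(T3), the maps \eqref{E:Generators} include $\Inn(S)$ and are closed under composition, inversion and restriction to members of $\Delta$. So they are all the $\F$-isomorphisms between members of $\Delta$.

Restriction to $V$ therefore maps $\Aut_\F(VP)$ onto $N_G(P)$ with kernel $\Aut_V(VP)$. Thus $VP$ is fully automized if $N_{\bar S}(P)\in\Syl_p(N_G(P))$, and every class in $\Delta$ has such a member. Let $\phi=\zeta c_g$ be as in \eqref{E:Generators}. As $V$ is faithful, $N_\phi\leq VN$ where $N:=\{x\in N_{\bar S}(P)\colon x^g\in\bar S\}$. By (T1), $\zeta$ is the restriction of an element of $z(N,g)$. So $\phi$ extends to $VN$, and $\F$ is $\Delta$-saturated.

Every morphism in $\E$ extends to some $VP$ with $P\leq U$. It lies in $\F$ by (T3) if $P\neq1$, and by (T3) and Lemma~\ref{L:Rigid}(a) if $P=1$. By (T1) and (T3), every $\F$-morphism between subgroups of $T$ is induced by $VG$, and $\Aut_\F(T)=\Aut_{VG}(T)$. The remaining claims now follow from the Frattini argument $G=MN_G(U)$.
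\end{proof}

\begin{lemma}\label{L:Eta}
Let $R$ be a non-trivial $p$-subgroup of $G$. Then $V$ can be chosen such that, for all $P\leq G$, there are injective homomorphisms
\[\eta_P\colon\mathrm{Map}\big((G/P)^R,\Fp\big)\to H^1(P;V)\]
which are natural in the $G$-set $G/P$.
\end{lemma}

Here restriction to $P'\leq P$ corresponds to the map $xP'\mapsto xP$, and the conjugation map in (T2) corresponds to $xP\mapsto xgP^g$.

\begin{proof}
Let $V_0$ be the kernel of the sum of the augmentation maps $\bigoplus_{R'<R}\Fp[R/R']\to\Fp$. This surjection splits over every proper subgroup of $R$. It does not split over $R$, because all orbit lengths are divisible by $p$. So it defines a class $0\neq\xi\in H^1(R;V_0)$ which vanishes on all proper subgroups.

Let $V$ be the direct sum of $\Fp G$ and the $G$-module coinduced from $V_0$. By Shapiro's Lemma, there is a natural isomorphism
\[H^1(P;V)\cong\Ext^1_{\Fp R}(\Fp[G/P],V_0).\]
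The right hand side is the product of the groups $H^1(R_\omega;V_0)$, where $\omega$ runs through representatives of the $R$-orbits on $G/P$ and $R_\omega$ is the stabilizer. Let $\eta_P(F)$ have component $F(\omega)\xi$ at each fixed point $\omega$, and component $0$ elsewhere. This is natural since $\xi$ vanishes on the proper subgroups of $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Sharp}]
In all cases we take $Q=V$. Suppose first that (R1) fails for a $p$-subgroup $R$. If $R=1$, we replace $G$ by $G\times C_p$ and $R$ by the factor $C_p$. This changes neither $\mS:=\mS_p(M)^R$ nor the automorphisms induced on $M$. So we may assume that $1\neq R\leq\bar S$. Then $R\not\leq M$, as otherwise $\mS$ would be contractible.

Let $\Omega:=\{x\in G\colon R^x\leq\bar S\}$. For $x\in\Omega$, the subgroup $U_x:=U^{x^{-1}}$ lies in $\mS$. By Sylow's Theorem, every member of $\mS$ is contained in some $U_x$. In Cases~1 and~2 we will take $\F=\F_z$ for a suitable twist $z$, so that (a) and (b) hold by Lemma~\ref{L:Twist}.

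\smallskip

\noindent\emph{Case~1: $\mS$ is disconnected.} Take $z=0$, and pick $x\in\Omega$ such that $U_x$ and $U$ lie in different components of $\mS$. If $\F$ is saturated, then $c_x|_V$ extends to $VR$. Write the extension as a composite of restrictions of maps \eqref{E:Generators} belonging to pairs $(P_1,g_1),\dots,(P_n,g_n)$, and set $x_i:=g_1\cdots g_i$. Then $x_0=1$, $x_n=x$ and $R^{x_{i-1}}\leq P_i$. So $x_i\in\Omega$, and $(P_i\cap M)^{x_{i-1}^{-1}}$ is a member of $\mS$ contained in $U_{x_{i-1}}\cap U_{x_i}$. This contradicts the choice of $x$.

\smallskip

\noindent\emph{Case~2: $\mS$ is connected and $H^1(\mS;\Fp)\neq0$.} Fix a $1$-cocycle on $\mS$ which is not a coboundary. For $x,y\in\Omega$ with $U_x\cap U_y\neq1$, let $f(x,y)$ be its value on the path $U_x\geq X\leq U_y$, where $X\in\mS$. This value depends only on $U_x$ and $U_y$, and not on $X$. In particular, $f(x,y)+f(y,w)=f(x,w)$ if $U_x\cap U_y\cap U_w\neq1$.

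Choose $V$ as in Lemma~\ref{L:Eta}. A coset $xP$ is fixed by $R$ if and only if $R^x\leq P$. If this holds and $(P,g)\in\Lambda$, then $x,xg\in\Omega$ and $U_x\cap U_{xg}\geq(P\cap M)^{x^{-1}}\neq1$. Moreover, $U_x$ and $U_{xg}$ depend only on $xP$. So we may define
\[z(P,g):=\eta_P\big(xP\mapsto f(x,xg)\big).\]
Properties (T1) and (T2) follow from the naturality of $\eta$ and the additivity of $f$. If $g\in\bar S$, then $U_{xg}=U_x$. If $P\leq U$, then $(G/P)^R=\emptyset$ as $R\not\leq M$. So (T3) holds, and $z$ is a twist.

Our cocycle is non-zero on some loop based at $U$. Replacing each vertex of the loop by a subgroup $U_x$ above it, we find $1=x_0,x_1,\dots,x_n=1$ in $\Omega$ such that
\[X_i:=U_{x_{i-1}}\cap U_{x_i}\neq1\quad\text{and}\quad\sum_{i=1}^nf(x_{i-1},x_i)\neq0.\]
The pairs $((X_iR)^{x_{i-1}},x_{i-1}^{-1}x_i)$ lie in $\Lambda$. Restrict corresponding maps \eqref{E:Generators} to the subgroups $VR^{x_{i-1}}$ and compose them. The result is an $\F$-automorphism $\zeta\in Z^1(R;V)$ of $VR$. By naturality, its class is $\eta_R(F)$, where $F(xR)=\sum_if(xx_{i-1},xx_i)$ for $x\in N_G(R)$. As $F\neq0$, the map $\zeta$ is not conjugation by an element of $V$.

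On the other hand, $\zeta$ lies in the normal $p$-subgroup $C_{\Aut_\F(VR)}(V)$ of $\Aut_\F(VR)$. If $VR$ had a fully automized conjugate, then this subgroup would be induced by $C_S(V)=V$. So $\F$ is not saturated.

\smallskip

\noindent\emph{Case~3: (R2) fails.} We may take $G=M$. Let $u\colon M_U\to D$ be a local homomorphism which does not extend to $M$, and let $D$ act faithfully on an elementary abelian $p$-group $E$. Keep $V$, $T$ and $\E$ as before, but now set $S:=T\times E$, and define $\Delta$ as in (b). Let $\F$ be generated by the maps
\[c_{vg}\times u(g)\colon VP\times E\to VP^g\times E\qquad\text{with }(P,g)\in\Lambda\text{ and }v\in V.\]
As $u$ is a local homomorphism, these are all the $\F$-isomorphisms between the subgroups $VP\times E$ with $P\neq1$. Such a map is determined by its restriction to $VP$, and it extends whenever $c_{vg}$ does. So these subgroups respect saturation, as in the proof of Lemma~\ref{L:Twist}. By Lemma~\ref{L:Critical}, a member of $\Delta$ which is maximal subject to not respecting saturation would be centric. It would then contain $E\leq Z(S)$, which is impossible. Thus $\F$ is $\Delta$-saturated. The $\F$-morphisms between subgroups of $T$ are exactly those of $\E$, so (a) and (b) hold.

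Since $M_U$ generates $M$ and $u$ does not extend, there are $g_1,\dots,g_n\in M_U$ with $g_1\cdots g_n=1$ and $d:=u(g_1)\cdots u(g_n)\neq1$. Then $\id_V\times d$ is an $\F$-automorphism of $V\times E$ which commutes with $\Aut_S(V\times E)$. If $\F$ were saturated, then it would extend to $S$. But an element of $\Aut_\F(S)$ which centralizes $V$ has the form $c_v\times\id_E$. Hence $\F$ is not saturated.
\end{proof}

\begin{example}\label{Ex:Kernel}
Let $p=2$, $G=\Sigma_3\wr C_2$ and $M=\Sigma_3\times\Sigma_3$, and choose $V$ such that $VG=\Sigma_4\wr C_2$. Then $\mS_2(M)$ is connected. If $R$ is generated by the involution which swaps the two factors, then $\mS_2(M)^R$ has three components. So we are in Case~1 above.

The set $\mL:=\{g\in VG\colon S\cap S^g\in\Delta\}$ is a locality with object set $\Delta$ (cf.\ \cite[Section~2]{Che}), and $\N:=\mL\cap VM$ is a kernel of $\mL$. The fusion system of $\N$ is the saturated system $\E$. The fusion system of $\mL$ is $\F_z$ with $z=0$, which is not saturated.
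\end{example}

\section{Products}\label{S:Products}

\subsection{Composition products}

\begin{proof}[Proof of Theorem~\ref{T:Composition}]
Let $\F_1$ and $\F_2$ be the two factors. Suppose that $\F$ is not saturated, and let $P$ be of maximal order among the subgroups which do not respect saturation. The group $\Out_\F(S)=\Out_{\F_1}(S)\Out_{\F_2}(S)$ has order prime to $p$, so $P\neq S$.

\smallskip

\noindent\emph{Step~1:} We show that $P$ is $\F$-centric. Otherwise we may assume that $C_S(P)\not\leq P$. Let $\F^+$ be generated by the $\F$-morphisms between subgroups of order greater than $|P|$. By Alperin's Fusion Theorem, every $\F_i$-morphism with domain $P$ lies in $\F^+$. If $\psi\alpha\in\Aut_\F(P)$ with $\psi$ in $\F_1$ and $\alpha$ in $\F_2$, then this applies to $\psi$ and $\alpha^{-1}$. So $\Aut_\F(P)=\Aut_{\F^+}(P)$.

Two $\F_i$-conjugate members of $P^\F$ are conjugate in $\F^+$, because both can be mapped to the same fully $\F_i$-normalized subgroup by morphisms defined on their normalizers. Hence $\F^+$ contains all $\F$-isomorphisms between members of $P^\F$. So $P$ does not respect saturation in $\F^+$, while all larger subgroups do. This contradicts Lemma~\ref{L:Critical} applied to $\F^+$.

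\smallskip

\noindent\emph{Step~2:} Let $\phi\colon P_1\to P_2$ be an $\F$-isomorphism between conjugates of $P$ which extends to some $L$ with $P_1<L\leq N_\phi$. We show that $\phi$ extends to $N_\phi$. Take $L$ maximal, and let $\chi\colon L\to L'$ be an extension. Set $N:=N_{N_\phi}(L)$ and $N':=N_{N_{\phi^{-1}}}(L')$. As $P_1$ is centric, $\phi$ induces an isomorphism $N_\phi/Z(P_1)\to N_{\phi^{-1}}/Z(P_2)$ which takes $L$ to $L'$. Hence $\Aut_N(P_1)^\phi=\Aut_{N'}(P_2)$. By Lemma~\ref{L:Extend} with $T=S$ and $Y=P_1$, the map $\chi$ extends to $N$. So $N=L$, and thus $L=N_\phi$.

\smallskip

\noindent\emph{Step~3:} We show that every $\F$-isomorphism $\phi\colon P_1\to P_2$ between conjugates of $P$ extends to $N_\phi$. Write $\phi=\psi\alpha$ with $\psi\in\Iso_{\F_1}(P_1,P_0)$ and $\alpha\in\Iso_{\F_2}(P_0,P_2)$. The group
\[D:=\Aut_{\F_1}(P_1)\cap\Aut_{\F_2}(P_2)^{\phi^{-1}}\]
contains both $W:=\Aut_{N_\phi}(P_1)$ and $W_0:=\Aut_S(P_0)^{\psi^{-1}}$. Let $W\leq W^*\in\Syl_p(D)$. For $d\in D$, we may replace $(\psi,\alpha)$ by $(d\psi,\alpha(d^\phi)^{-1})$, which replaces $W_0$ by $W_0^{d^{-1}}$. So we may assume that $W_0\leq W^*$.

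As the $\F_i$ are saturated, there are $\sigma_i\in\Hom_{\F_i}(P_i,S)$ with
\[(W^*)^{\sigma_1}\leq\Aut_S(P_1\sigma_1)\quad\text{and}\quad(W^*)^{\phi\sigma_2}\leq\Aut_S(P_2\sigma_2).\]
The conjugates of $P$ are centric, and hence receptive, in $\F_1$ and in $\F_2$. So $\psi^{-1}\sigma_1$ and $\alpha\sigma_2$ both extend to $N_S(P_0)>P_0$. Therefore Step~2 applies to
\[\phi^*:=(\psi^{-1}\sigma_1)^{-1}(\alpha\sigma_2)=\sigma_1^{-1}\phi\sigma_2,\]
and $\phi^*$ extends to $N_{\phi^*}$. Moreover, $\sigma_1$ extends to $N_\phi$ with image in $N_{\phi^*}$. Finally, $\sigma_2$ extends to $N_{\phi^{-1}}$, and the image of this extension is the full preimage of $W^{\phi\sigma_2}$ in $N_S(P_2\sigma_2)$. Composing the extensions of $\sigma_1$, $\phi^*$ and $\sigma_2^{-1}$, we extend $\phi$ to $N_\phi$.

\smallskip

By Step~3 and Lemma~\ref{L:Sylow}, a fully normalized conjugate of $P$ is receptive and fully automized. This contradicts the choice of $P$.
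\end{proof}

\begin{example}\label{Ex:Three}
Let $p=2$, $G=\Sigma_4\times\langle t\rangle$ with $t$ an involution, $S=D_8\times\langle t\rangle$ and $Z(D_8)=\langle z\rangle$. Let $\F_1:=\F_S(G)$, and let $\F_2$ be its image under the automorphism of $S$ which fixes $D_8$ pointwise and sends $t$ to $tz$. Set $\F:=\langle\F_1,\F_2\rangle$, $P:=O_2(G)$ and $A_i:=\Aut_{\F_i}(P)$.

The group $\Aut_\F(P)$ acts faithfully as $\Sigma_4$ on the coset $O_2(\Sigma_4)t$, and $A_1$ and $A_2$ are two point stabilizers. So $\Aut_\F(P)=A_1A_2A_1$. It follows that every morphism in $\F$ is a composite of three morphisms from $\F_1$, $\F_2$ and $\F_1$. But $|\Aut_S(P)|=2$, so $\F$ is not saturated.
\end{example}

\subsection{Products with a normal subsystem}

\textbf{From now on $\F$ is saturated, and $\E$ is a normal subsystem of $\F$ over $T$.}

\smallskip

Call $\beta\in\Aut_\F(P)$ \emph{elementary} if $P\cap T\in\E^c$ and one of the following holds:
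\begin{itemize}
\item $\beta$ is a $p'$-element with $[P,\beta]\leq P\cap T$ and $\beta|_{P\cap T}\in\Aut_\E(P\cap T)$; or
\item $T\leq P$ and $\beta\in\Aut_T(P)$.
\end{itemize}
Let $T\leq R\leq S$. We use the following known facts.
\begin{itemize}
\item[(P1)] $\E R$ is the fusion system over $R$ generated by the elementary automorphisms of subgroups of $R$. It is the unique saturated subsystem $\G$ of $\F$ over $R$ with $O^p(\G)=O^p(\E)$ \cite[Definition~1, Theorem~1]{Hen13}, and $\E\unlhd\E R$ \cite[Lemma~2.33]{CH}.
\item[(P2)] $\F=\langle\E S,N_\F(T)\rangle$ \cite[1.3.2]{Asc19}.
\end{itemize}
By the uniqueness in (P1), the product $\E R$ does not change if it is formed inside a saturated subsystem $\G$ with $\E\unlhd\G$ whose underlying $p$-group contains $R$.

\smallskip

Call a morphism \emph{internal} if it is a composite of restrictions of elementary automorphisms. The restriction of an internal morphism to a subgroup of $T$ lies in $\E$.

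\begin{lemma}\label{L:Internal}~
\begin{itemize}
\item[(a)] An internal morphism $\psi$ with domain $L$ is a composite of restrictions of elementary automorphisms of subgroups of $LT$. In particular, it lies in $\E R$ if $LT\leq R$. If $\alpha\in\Hom_\F(LT,S)$, then $\alpha^{-1}\psi\alpha\colon L\alpha\to S$ is internal.
\item[(b)] Let $\mD$ be a subsystem over $R\geq T$ in which $T$ is normal. Then every morphism in $\langle\E R,\mD\rangle$ is an internal morphism followed by a morphism in $\mD$.
\item[(c)] For $P\leq S$, every $\Aut_\F(P)$-conjugate of an element of $\Aut_T(P)$ is internal.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{(a)} An elementary automorphism of $P$ moves each element within its coset modulo $T$. So it restricts to an elementary automorphism of $P\cap LT$. This gives the first two claims. The last one holds because $\E$ is $\F$-invariant, so that conjugation by $\alpha$ preserves elementary automorphisms.

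\smallskip

\textbf{(b)} Every morphism in $\langle\E R,\mD\rangle$ is a composite of internal morphisms and morphisms in $\mD$. Suppose that $\alpha\in\Hom_\mD(L,R)$ is followed by an internal morphism $\psi$. Extend $\alpha$ to $LT$ in $\mD$. Then $\alpha\psi=(\alpha\psi\alpha^{-1})\alpha$, and the first factor is internal by (a). So all factors from $\mD$ can be moved to the right.

\smallskip

\textbf{(c)} Let $a\in\Aut_\F(P)$ and $t\in N_T(P)$. By (P2) and (b), $a=\psi\alpha$ with $\psi$ internal and $\alpha$ in $N_\F(T)$. Then $a^{-1}c_ta=\alpha^{-1}(\psi^{-1}c_t\psi)\alpha$ is internal by (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Product}]
\textbf{(a)} As $T\unlhd R$, the subsystem $N_\mD(T)$ is saturated over $R$. By Lemma~\ref{L:Internal}(a),(b), $\G:=\langle\E R,N_\mD(T)\rangle$ is the composition product of $\E R$ and $N_\mD(T)$. So $\G$ is saturated by Theorem~\ref{T:Composition}.

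We claim that $\mD\subseteq\G$, so that $\G=\E\mD$. If not, let $P$ be of maximal order among the domains of $\mD$-morphisms outside $\G$. By Alperin's Fusion Theorem, we may assume that $P$ is fully $\mD$-normalized and that $A:=\Aut_\mD(P)$ is not contained in $\G$. Then $T\not\leq P$. Let $K$ be the normal closure of $\Aut_T(P)$ in $A$. By Lemma~\ref{L:Internal}(a),(c), $K$ lies in $\E R$. The Frattini argument gives
\[A=K\,N_A(K\cap\Aut_R(P)).\]
The elements of the second factor extend in $\mD$ to $PN_T(P)>P$, so they lie in $\G$. This contradiction proves the claim.

The factorization in Lemma~\ref{L:Internal}(b) gives the Frattini condition for $\E$ in $\G$. So $\E$ is $\G$-invariant. The extension condition \cite[Definition~I.6.1]{AKO} holds in $\E R$, and hence in $\G$. Thus $\E\unlhd\G$. Finally, a saturated subsystem which contains $\mD$ and in which $\E$ is normal contains $\E R$ by (P1), and so it contains $\E\mD$.

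\smallskip

\textbf{(b)} Let $\G$ be a saturated subsystem with $\E\unlhd\G$. It follows directly from the definition of normality that $N_\E(T)\unlhd N_\G(T)$. Moreover $\G=\E N_\G(T)$, by (P2) applied to $\G$.

Conversely, let $\mD$ be a saturated subsystem of $N_\F(T)$ over $R$ with $N_\E(T)\unlhd\mD$. The terms of the upper central series of $T$ are strongly closed in $\mD$. So $T$ is normal in $\mD$ by \cite[Proposition~I.4.6]{AKO}, and hence $\mD\subseteq N_{\E\mD}(T)$.

Let $T\leq L\leq R$. By Lemma~\ref{L:Internal}(a),(b), an $\E\mD$-morphism with domain $L$ is a product of elementary automorphisms of $L$ followed by a morphism in $\mD$. These automorphisms are also elementary for the pair $N_\E(T)\unlhd N_\F(T)$. So they lie in the product of $N_\E(T)$ and $R$ formed in $N_\F(T)$. By (P1), this is the same as the product formed in $\mD$. Hence $N_{\E\mD}(T)=\mD$.
\end{proof}

\begin{example}\label{Ex:NoProduct}
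Let $p=2$ and $K=\mathrm{PSL}_2(17)$. Let $V$ be a finite faithful $\mathbb{F}_2K$-module, let $\F$ be the $2$-fusion system of $VK$, and set $\E:=\F_V(V)$. The Sylow $2$-subgroups of $K$ are dihedral of order $16$. Let $R$ be a dihedral subgroup of order $8$ in the chosen one, and let $U_1$ and $U_2$ be the four-subgroups of $R$. The groups $N_K(U_i)\cong\Sigma_4$ are distinct maximal subgroups of $K$. Together they induce on $R$ a subsystem $\mD$ isomorphic to the $2$-fusion system of $A_6$, so $\mD$ is saturated.

Suppose that $\G$ is a saturated subsystem of $\F$ over $VR$ which contains $\mD$. As $V$ is abelian and strongly closed, it is normal in $\G$. So $\Aut_\G(V)\leq K$ contains $N_K(U_1)$ and $N_K(U_2)$, and hence equals $K$. But $R\notin\Syl_2(K)$, a contradiction.
\end{example}

\end{document}
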